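# Asymmetric Duffing oscillator: exact metamorphoses of the 1:2 resonance for weak and strong asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 1:2 resonance of the forced asymmetric Duffing oscillator without truncating any Fourier series. For all parameters, the resonance consists of finitely many closed curves and points and undergoes a bounded number of metamorphoses. For a weak constant force we prove the sequence that Kyzioł and Okniński obtained from an approximate solution and observed numerically: detached birth, first contact with the primary resonance at an isolated point, growth of a stable oval, self-intersection and reconnection. We derive asymptotic laws for the contact and merging thresholds. For a strong constant force we prove that a different sequence occurs.

## 1 Introduction and motivation

A subharmonic response may branch off the primary resonance, or it may lie on a detached curve. Both possibilities occur in the asymmetric Duffing oscillator

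$$\ddot y+2\zeta\dot y+\gamma y^3=F_0+F\cos\Omega t,\qquad \zeta,\gamma,F,\Omega>0,\quad F_0\ge0. \tag{1}$$

Its period doubling was analysed with harmonic balance by Szemplińska-Stupnicka and Bajkowski [1]; see also [2]. Kyzioł and Okniński related the onset of period doubling to singular points of approximate implicit functions [3].

In [4] they computed an approximate curve $L(B,\Omega)=0$ for the amplitude $B$ of the harmonic $\Omega/2$. For one choice of $\gamma,F_0,F$ and decreasing $\zeta$, they found the following sequence. A detached resonance appears. An isolated point then appears on the primary resonance and grows into an oval. Finally, the oval merges with the detached resonance. Numerical integration supported this picture. The same method was applied to a twin-well equation in [5].

Detached resonances of the symmetric Duffing equation have been studied by continuation [6] and by averaging [7]. Melnikov's method gives rigorous results, including criteria for the birth and merging of detached curves, near free oscillations [8, 9]. When $F_0/F$ is small, however, the contact takes place on a strongly forced orbit.

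Two questions are therefore left open: (i) does Eq. (1) itself obey the sequence of [4], and (ii) does it do so for every value of

$$\varepsilon=F_0/F\,?$$

We show that the sequence holds for all sufficiently small $\varepsilon$ and fails for all sufficiently large $\varepsilon$.

Section 2 defines the exact amplitude-frequency set and determines its global structure (Theorem 1). Section 3 locates its singular points for small $\varepsilon$. Section 4 proves the sequence of metamorphoses (Theorem 2) and compares the thresholds with the data of [4]. Section 5 treats large $\varepsilon$ (Theorem 3), and Section 6 collects the findings. The constants are estimated by hand in the Appendix.

## 2 The 1:2 resonance: exact steady states

### 2.1 The amplitude-frequency set

Let $T=2\pi/\Omega$, and let $\Phi$ be the time-$T$ map of (1).

- A **1:2 solution** is a $2T$-periodic solution for which $y(t+T)-y(t)$ has exactly one zero in $[0,T)$. This condition separates the 1:2 resonance from the resonances 3:2, 5:2, and so on.
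- A **contact point** is a $T$-periodic solution whose variational equation has a $T$-antiperiodic solution with exactly one zero in $[0,T)$.

For fixed $\gamma,F_0,F$, let $\Sigma(\zeta)$ be the set of triples $(\Omega,y(0),\dot y(0))$ of all 1:2 solutions and contact points. It is the exact counterpart of the curve $L=0$. As in [4], we plot the two solutions $y(t)$ and $y(t+T)$ at heights $\pm B$.

Put $s=\Omega t/2$ and $y=-\Omega u/\sqrt{24\gamma}$. Then

$$u''+\delta u'+\tfrac16u^3+h+g\sin(2s+\vartheta)=0,\qquad \delta=\frac{4\zeta}{\Omega},\quad (h,g)=\frac{\sqrt{384\gamma}}{\Omega^3}(F_0,F). \tag{2}$$

Here $\vartheta=\pi/2$, but we may change $\vartheta$ by shifting $s$. Write $u=p+\sqrt\rho\,w$, where $p$ is $\pi$-periodic and $w$ is $\pi$-antiperiodic. Equation (2) splits into

$$p''+\delta p'+\tfrac16p^3+\tfrac12\rho pw^2+h+g\sin(2s+\vartheta)=0, \tag{3a}$$

$$w''+\delta w'+Vw=0,\qquad V=\tfrac12p^2+\tfrac16\rho w^2. \tag{3b}$$

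Points of $\Sigma$ are solutions of (3) with $\rho\ge0$ for which $w$ has a single zero $s_0$ in $[0,\pi)$. Contact points have $\rho=0$. Since $w(s)\sin(s-s_0)$ does not change sign, every 1:2 solution has $B>0$. With $\hat u(s)=u(s+\pi)$ we have

$$V=\tfrac16(u^2+u\hat u+\hat u^2)\ge\tfrac18u^2 .$$

Let $\mathcal S$ be the set of all $(\delta,h,g,u(0),u'(0))$ of this kind with $\delta,h,g\ge0$ and $\vartheta=\pi/2$. The conditions that $u$ is $2\pi$-periodic and that (3b) has the multiplier $-1$ are analytic equations. On their solution set the number of zeros of $w$ is well defined, by Sturm separation. It is locally constant because the zeros are simple. Hence $\mathcal S$ is closed and semianalytic, and $\Sigma(\zeta)$ is a real analytic set.

### 2.2 Global structure

**Lemma 1.** *The set $\mathcal S$ is compact.*

*Proof.* Suppose that along a sequence in $\mathcal S$

$$N=\max\{\max|u|,\ \max|u'|^{1/2},\ \delta,\ (h+g)^{1/3}\}\to\infty .$$

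Use the time $Ns$ and put $U=u/N$, $D=\delta/N$, $W=V/N^2$. Then

$$U''+DU'+\tfrac16U^3+G=0,\qquad w''+Dw'+Ww=0,$$

where $|U|,|U'|,|G|,D\le1$ and $|G'|\le2/N$. The zeros of $w$ are $\pi N$ apart. We may assume that $D$ converges. Every sequence of translates of $U$ has a subsequence converging locally in $C^1$ to a bounded entire solution of an equation with constant $G$.

*Case $D\to0$.* Translate to a point where $|U|$, $|U'|$ or $G$ equals 1. The limit $U_\infty$ is periodic or constant, and is not zero. So on each half-line a long trapezoidal function $f$ satisfies $\int f'^2<\frac18\int U_\infty^2f^2$. Since $W\ge U^2/8$, Sturm comparison gives two zeros of $w$ at bounded distance, a contradiction.

*Case $\lim D>0$.* The limit equation is damped and has a single equilibrium. Its energy is monotone, so the equilibrium is its only bounded entire solution. Hence $\max|U'|\to0$, and eventually $|W'|\le D^3/4$. Put

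$$W_1=\min(W,D^2/2),\quad W_2=W-W_1,\quad \mathcal E=w'^2+Dww'+(D^2/2+W_2)w^2 .$$

Almost everywhere,

$$\mathcal E'=-D\,(w'+W_1w/D)^2-(DW-W_1^2/D-W_2')\,w^2\le0,$$

because $W_1^2/D\le DW/2$ and $W_2'\le DW/2$. The inequality is strict near a zero of $w$. This contradicts the periodicity of $\mathcal E$. ∎

**Theorem 1.** *For all parameters, $\Sigma(\zeta)$ is a finite, possibly empty, union of closed curves and isolated points. There is an absolute constant $M$ such that, for fixed $\gamma,F_0,F$, its homeomorphism type changes at no more than $M$ values of $\zeta$. If $\Sigma(\zeta)\neq\emptyset$ for some $\zeta$, there is a largest such value, the birth threshold $\zeta_b$.*

*Proof.* Lemma 1 bounds $1/\Omega$ and $\zeta/\Omega$. Suppose that $\Omega\to\infty$ while $\zeta\ge\zeta_0>0$. The energy balance and the mean of (2) give

$$\langle u'^2\rangle^{1/2}\le g/\delta\to0,\qquad \langle u^3\rangle=-6h\to0,$$

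where $\langle\cdot\rangle$ is the mean over $2\pi$. Thus $u\to0$ uniformly. But $\langle w'^2\rangle=\langle Vw^2\rangle$ and Wirtinger's inequality require $\max V\ge1$.

Hence the family of sets $\Sigma(\zeta)$, $\zeta\ge\zeta_0$, is compact. This remains true when $F_0$ varies in a compact interval. In particular $\zeta_b$ exists.

An even number of half-branches meets at each point of a real analytic curve [10]. A compact analytic set of dimension at most one is therefore a finite union of closed curves and points.

For fixed $\Omega$, the section of $\Sigma(\zeta)$ is finite, by the argument of Nakajima and Seifert [11]. Otherwise it would contain a Jordan curve of fixed points of $\Phi^2$. The interior of this curve would be invariant, although $\Phi^2$ contracts area. So $\dim\Sigma(\zeta)\le1$, which proves the first assertion.

Finally, $\mathcal S$ is compact and semianalytic, and the scaling (2) is semialgebraic. The family $\Sigma$ is therefore definable in the o-minimal structure $\mathbb R_{\rm an}$. Such a family is topologically trivial over each piece of a finite definable partition of the parameter space. Each piece meets the lines parallel to the $\zeta$-axis in a uniformly bounded number of intervals and points [12]. This gives $M$. ∎

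### 2.3 Contact points in the two limits

**Lemma 2.** *Let $\delta,h,g\ge0$ and $\vartheta=0$.*

*(a) There is exactly one contact point with $h=0$. It has $\delta=0$; we denote it by $p=P$, $g=g_*$.*

*(b) The only contact point with $g=0$ is $p=-\sqrt2$, $\delta=0$, $h=\sqrt2/3$.*

*Proof.* (a) Existence is shown in the Appendix. For a contact point $p$ and a $\pi$-periodic function $f$, put

$$Q_p(f)=\int_0^\pi\left[f'^2+(\tfrac14\delta^2-\tfrac12p^2)f^2\right]ds .$$

The function $e^{\delta s/2}w$ is the first Dirichlet eigenfunction of this form on $(s_0,s_0+\pi)$, with eigenvalue zero. Hence $Q_p(f)>0$ whenever $f\ne0$ vanishes at $s_0$ and at another point modulo $\pi$.

The difference $z$ of two solutions $p,\tilde p$ of the same equation satisfies

$$z''+\delta z'+Zz=0,\qquad 0\le Z=\tfrac16(p^2+p\tilde p+\tilde p^2)\le\tfrac14(p^2+\tilde p^2). \tag{4}$$

Take the contact point $\tilde p(s)=-p(s+\pi/2)$ and suppose $z\neq0$. Then $z$ has period $\pi/2$, and it changes sign because $\langle Zz\rangle=0$. So it has at least four nodal intervals modulo $\pi$.

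By (4), the restrictions of $e^{\delta s/2}z$ to four such intervals span a space on which $Q_p+Q_{\tilde p}\le0$. Some nonzero element of this space vanishes at $s_0$ and $s_0+\pi/2$. Both forms are positive on it, a contradiction. Thus $p(s+\pi/2)=-p(s)$.

We now use the argument of Swift and Wiesenfeld [13]. The monodromy matrix is the square of a real matrix of determinant $e^{-\pi\delta/2}$. The multiplier $-1$ forces that matrix to have eigenvalues $\pm i$. Hence $\delta=0$, and all solutions of (3b) are antiperiodic, with zeros $\pi$ apart.

Consequently $-d^2/ds^2-Z$ is a positive Dirichlet operator on every interval of length $\pi/2$. This holds for $Z$ formed from any two contact points, and also for $Z=p^2/6$.

The difference of two contact points with the same $g$ vanishes at both ends of such an interval, so it is zero. Applied to $p(s)$ and $-p(-s)$, this shows that $p$ is odd. Thus $p(0)=p(\pi/2)=0$.

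If $g>\tilde g$, the maximum principle now gives $p>\tilde p\ge0$ on $(0,\pi/2)$. So $p^2>\tilde p^2$ almost everywhere. This contradicts Sturm comparison, since both variational equations have zeros $\pi$ apart.

(b) If $p$ is not constant, $p'$ is a periodic solution of (3b), and the multipliers are $1$ and $e^{-\pi\delta}$. So $p$ is constant, and the stated values follow. ∎

By Lemma 1, *all* contact points tend to (a) as $\varepsilon\to0$, and to (b) as $\varepsilon\to\infty$. A local analysis at these two points therefore finds every contact with the primary resonance.

## 3 Singular points for weak asymmetry

In Sections 3 and 4 we take $\gamma=F=1$. To restore the units, multiply $\zeta$ and $\Omega$ by $(\gamma F^2)^{1/6}$, and $y$ by $(F/\gamma)^{1/3}$.

### 3.1 Exact reduction

At $P$ the half-period map is at a 1:4 resonance, and the constant force breaks its symmetry. We unfold this point by a Lyapunov–Schmidt reduction with symmetry [14].

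Let $V_*=P^2/2$ and $\mathcal L=d^2/ds^2+V_*$. Let $\Pi$ delete the harmonics 1 and 2. The Appendix establishes the following facts.

- $P=A_*\sin2s+\Pi P$ with $A_*>0$.
- The kernel of $\mathcal L$ is spanned by an odd function $\phi=\sin s+\Pi\phi$ and the even function $\chi(s)=\phi(s+\pi/2)$.
- The symmetric operator $R=-(\Pi\mathcal L\Pi)^{-1}\Pi$ exists.

Define the functions

$$a=\sin2s+R(V_*\sin2s),\quad b=-R1,\quad d=RP',\quad e=\tfrac12R(P\phi^2),\quad n=R(P\phi\chi)$$

and the numbers

$$\sigma=\langle Pa\phi^2\rangle,\quad \kappa=\langle Pb\phi\chi\rangle,\quad m=\langle\phi'\chi\rangle,\quad k=\kappa/m,\quad g_A=4-2\langle V_*a\sin2s\rangle,$$

$$\alpha=\langle Pe\phi^2+\tfrac16\phi^4\rangle,\quad \beta=\langle Pe\chi^2+Pn\phi\chi+\tfrac12\phi^2\chi^2\rangle,\quad \mu=\alpha-\beta .$$

By the Appendix, $\sigma,\kappa,m,g_A,\mu$ are positive.

Choose the time origin so that the second harmonic of $p$ is $(A_*+\Delta)\sin2s$. Write the first harmonic of $w$ as $x_1\sin s+x_2\cos s$, with $|x|\le2$, and put $w_0=x_1\phi+x_2\chi$.

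Apply $\Pi$ to (3). At $(p,w)=(P,w_0)$ the linearization in $(\Pi p,\Pi w)$ is triangular, with diagonal blocks $\Pi\mathcal L\Pi$. So $p$ and $w$ are analytic functions of $x$ and of small $\Delta,\delta,h,\rho$. To first order,

$$p=P+a\Delta+d\delta-bh+\tfrac12\rho R(Pw_0^2)+\dots \tag{5}$$

The second harmonic of (3a) determines $g$ and $\vartheta$ analytically. Two equations remain:

$$E_1:=\langle\phi\,(w''+\delta w'+Vw)\rangle=0,\qquad E_2:=\langle\chi\,(w''+\delta w'+Vw)\rangle=0. \tag{6}$$

### 3.2 Singular points with $B=0$

Take $x=(\cos\psi,\sin\psi)$. To first order, (5) gives

$$x_1E_1+x_2E_2=\sigma\Delta+O(|\delta|+|h|+|\rho|),$$

$$x_1E_2-x_2E_1=m\delta-\kappa h\cos2\psi-\tfrac14\mu\rho\sin4\psi .$$

Here we used that $Pa$ and $Pd$ have period $\pi/2$, that $Pb$ is odd, and that $w_0^2-\frac12(\phi^2+\chi^2)$ is $\pi/2$-antiperiodic. The coefficient of $\rho$ is the $\psi$-derivative of

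$$\langle\tfrac18Pw_0^2R(Pw_0^2)+\tfrac1{24}w_0^4\rangle .$$

This quartic form is even and $\pi/2$-periodic in $\psi$. Its derivative is thus a multiple of $\sin4\psi$, and has slope $\beta-\alpha$ at $\psi=0$.

We can therefore solve (6) and $h=\varepsilon g$ for $\Delta,\delta,h$. This makes $\Omega$ and $\zeta$ analytic functions of $(\rho,\psi,\varepsilon)$, of period $\pi$ in $\psi$, with

$$\zeta=C_1\varepsilon\cos2\psi+\frac{\mu\Omega_*}{16m}\,\rho\sin4\psi+O(\varepsilon^2+\rho^2), \tag{7}$$

$$\Omega_*=(\sqrt{384}/g_*)^{1/3},\qquad C_1=\tfrac14kg_*\Omega_* .$$

At $\rho=0$, the function $\zeta/\varepsilon$ is $C^2$-close to $C_1\cos2\psi$. So $\zeta$ has a single maximum per period, with value $\zeta_c$. For $\delta>0$ the multiplier $-1$ is simple, and different $\psi$ modulo $\pi$ give different contact points.

By Section 2.3, *the whole of $\Sigma(\zeta)$ has no contact point for $\zeta>\zeta_c$, one for $\zeta=\zeta_c$, and two for $0<\zeta<\zeta_c$.*

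### 3.3 Singular points with $B\ne0$

The maximum lies near $\psi=0$, where the coefficient of $\rho$ in (7) vanishes. The nature of the first contact is therefore decided at higher order.

Take now $x=(1,\theta)$. Give $\theta,h,\delta,\varepsilon$ weight 1, and give $\rho,\Delta$ weight 2. Let $O_l$ denote terms of weight at least $l$. Two symmetries restrict the expansion.

1. The map $(p,w)(s)\mapsto-(p,w)(-s)$ reverses $(\theta,h,\delta)$. So $E_1$ and $g$ contain only even weights, and $E_2$ contains only odd weights.
2. The map $(p,w)(s)\mapsto(-p,w)(s+\pi/2)$ reverses $h$ and rotates $x$ by $\pi/2$. At $\rho=0$ the map $x\mapsto(E_1,E_2)$ is linear, and reversing $h$ exchanges the diagonal entries of its matrix.

Together with (5), these give

$$\begin{aligned}
E_1&=\sigma\Delta+\alpha\rho-(\kappa h+m\delta)\theta+S_2-\nu h\delta+O_4,\\
E_2&=m\delta-\kappa h+\theta\,(\sigma\Delta+\beta\rho+S_2+\nu h\delta)+\Delta L_A+\rho L_\rho+S_3+O_5,\\
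g&=g_*+g_A\Delta-\sigma\rho+\tilde S_2+O_4 .
\end{aligned} \tag{8}$$

Here $L_A,L_\rho$ are linear forms in $(h,\delta)$, and $S_2$ is a combination of $h^2$ and $\delta^2$. The forms $\tilde S_2$ and $S_3$ are quadratic and cubic in $(h,\delta)$. The coefficient of $\rho$ in $g$ is $-\langle(2V_*e+P\phi^2)\sin2s\rangle=-\sigma$, by the symmetry of $R$.

Equation $E_2=0$ gives $\delta=kh+O_3$. So we need only $\nu$ and the values of $L_A,L_\rho$ on the line $\delta=kh$.

**The coefficient $\nu$.** Differentiating the projected equations at the base point, with $\theta=0$, gives

$$w_h=-R(Pb\phi),\qquad w_\delta=R(\phi'+Pd\phi),\qquad p_{h\delta}=-R(b'+Pbd).$$

Moreover,

$$-\nu=\langle\phi\,[w_h'+Pdw_h-Pbw_\delta+(Pp_{h\delta}-bd)\phi]\rangle .$$

The two terms containing $R\phi'$ cancel, leaving

$$\nu=2\langle eb'\rangle+\langle d\,[b\phi^2+2Pbe+2P\phi R(Pb\phi)]\rangle. \tag{9}$$

**The forms $L_A$ and $L_\rho$.** Let $\partial=\partial_h+k\partial_\delta$, and put

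$$q=b-kd,\qquad \xi=R(Pq\phi-k\phi'),\qquad \eta=R(Pq\chi+k\chi'),$$

$$K=P(\phi\eta+\chi\xi)+q(\phi\chi+nP)+kn' .$$

Then $\partial p=-q$, $\partial w=-\xi$, $p_\rho=e$, and

$$w_\rho=R(Pe\phi+\tfrac16\phi^3),\qquad \partial p_\rho=R(ke'-Pqe-\tfrac12q\phi^2-P\phi\xi),$$

$$\partial\,\partial_\rho E_2=\langle\chi\,[kw_\rho'-Pqw_\rho-(Pe+\tfrac12\phi^2)\xi-qe\phi+P\phi\,\partial p_\rho]\rangle .$$

For the derivative in $\Delta$, replace $e$ by $a$ and omit the terms coming from the explicit $\rho$ in (3). Moving $R$ onto the other factor, we obtain $L_A(h,kh)=-\tau_Ah$ and $L_\rho(h,kh)=-\tau_\rho h$, where

$$\tau_A=\langle aK\rangle,\qquad \tau_\rho=\langle eK\rangle+\tfrac16\langle\eta\phi^3\rangle+\langle\xi\phi\,(nP+\tfrac12\phi\chi)\rangle+\tfrac12\langle nq\phi^2\rangle. \tag{10}$$

**Solution of the reduced equations.** Let $c$ denote constants whose values do not matter. From (8),

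$$\sigma\Delta=-\alpha\rho+2\kappa h\theta+ch^2+O_4,$$

$$m\delta=\kappa h(1-2\theta^2)+\mu\rho\theta-2\nu kh^2\theta+h(\tau_A\Delta+\tau_\rho\rho)+ch^3+O_5 .$$

Now use $h=\varepsilon g$, $\Omega=\Omega_*(g/g_*)^{-1/3}$ and $\zeta=\delta\Omega/4$. Put $h_*=g_*\varepsilon$ and

$$\ell_A=-\frac{\tau_A}{\kappa}-\frac{2g_A}{3g_*},\qquad \ell_\rho=-\frac{\tau_\rho}{\kappa}+\frac{2\sigma}{3g_*},\qquad \theta_c=-\frac{h_*}2\Big(\frac\nu m+\frac{\kappa\ell_A}\sigma\Big),$$

$$\Lambda=\ell_\rho-\frac{\alpha+\beta}{2\sigma}\,\ell_A+\frac{\mu\nu}{2\kappa m}. \tag{11}$$

For $\theta=O(\varepsilon)$ and $\rho=O(\varepsilon^2)$ we get

$$\frac{\zeta}{C_1\varepsilon}=1+c\varepsilon^2-2(\theta-\theta_c)^2+\rho\Big[\frac{\mu(\theta-\theta_c)}{\kappa h_*}-\Lambda\Big]+O(\varepsilon^4).$$

The decisive inequality $\Lambda>0$ is proved in the Appendix. It allows the substitution

$$\theta=\theta_c+\frac{\kappa\Lambda h_*}{\mu}X,\qquad \rho=\frac{4\kappa^2\Lambda h_*^2}{\mu^2}Y,\qquad Y\ge0 .$$

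Since $B^2=\Omega^2\rho(1+\theta^2)/24$, we arrive at

$$\begin{aligned}
\zeta&=C_1\varepsilon\,[1+c\varepsilon^2-C_2\varepsilon^2H+O(\varepsilon^4)],\qquad H=X^2+2Y(1-X),\\
\Omega&=\Omega_*[1+c\varepsilon^2+C_3\varepsilon^2(jY-X)+O(\varepsilon^4)],\\
B^2&=C_4\varepsilon^2Y\,[1+O(\varepsilon^2)].
\end{aligned} \tag{12}$$

Here $C_3,C_4>0$ and

$$C_2=2\,(\kappa g_*\Lambda/\mu)^2,\qquad j=2\,(\alpha+\sigma^2/g_A)/\mu .$$

The Appendix gives $1<j<1.3$. The remainders are analytic in $(X,Y,\varepsilon)$, so the estimates hold with all derivatives on bounded sets.

## 4 Metamorphoses and their verification

### 4.1 Description of the metamorphoses

**Theorem 2.** *Let $\gamma=F=1$. There are $\varepsilon_0,c_0>0$ such that, for every $0<\varepsilon<\varepsilon_0$, Eq. (1) has thresholds $\zeta_b>\zeta_c>\zeta_m>0$ with the following properties.*

1. ***Detached birth.*** *1:2 solutions exist for all $0<\zeta\le c_0$, so $\zeta_b\ge c_0$. On $\Sigma(\zeta_b)$ we have $B\ge c_0$. For $\zeta>\zeta_c$ there is no contact point at any frequency.*
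2. ***First contact.*** *At $\zeta=\zeta_c$ there is exactly one contact point, and it is an isolated point of $\Sigma(\zeta_c)$.*
3. ***Stable oval.*** *For $\zeta_m<\zeta<\zeta_c$ this point grows into an oval through the two contact points. The oval is a component of $\Sigma(\zeta)$, and its 1:2 solutions are asymptotically stable. The rest of $\Sigma(\zeta)$ is nonempty and contains no contact point.*
4. ***Merging.*** *At $\zeta=\zeta_m$ the oval meets the detached resonance in a pair of transversal self-intersections with $B\neq0$.*
5. ***Reconnection.*** *For $\zeta$ just below $\zeta_m$ the crossings open the other way. Each contact point is then joined to arcs of the formerly detached resonance.*

*Events 2 and 4 take place at $\Omega=\Omega_*+O(\varepsilon^2)$, and*

$$\zeta_c=C_1\varepsilon+O(\varepsilon^3),\qquad \frac{\zeta_c-\zeta_m}{\zeta_c}=C_2\varepsilon^2+O(\varepsilon^4), \tag{13}$$

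*where $|\Omega_*-1.4164|<0.0002$, $\ 2.80<C_1<2.86$ and $36<C_2<66$.*

*Proof.* **Birth.** Fix a small $\rho>0$ in (7). For all small $\varepsilon$, $\zeta$ is negative at $\psi=-\pi/8$ and exceeds a fixed $\zeta_0>0$ at $\psi=\pi/8$. Hence every value in $(0,\zeta_0]$ is attained.

For small $\varepsilon_0$, the family of sets $\Sigma(\zeta)$ with $\zeta\ge\zeta_0$ and $0\le\varepsilon\le\varepsilon_0$ is compact and has no contact point. So $B$ has a positive minimum on it. With Section 3.2, this proves item 1.

**Level curves.** Consider the rectangle $|X|\le6$, $0\le Y\le3$. By (12), the map $(X,Y)\mapsto(\Omega,B^2)$ is a diffeomorphism there. The signs $\pm\sqrt\rho$ give two copies of the rectangle, glued along $Y=0$. Away from their outer boundary they contain all nearby points of $\Sigma$, because the multiplier $-1$ of (3b) is simple for $\delta>0$.

We have

$$H-1=(X-1)(X+1-2Y).$$

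The only critical point of $H$ is the nondegenerate saddle $(1,1)$. On the edge $Y=0$ there is a single nondegenerate minimum, at $X=0$, where $H_Y=2>0$. For $|\lambda|\le2$, the level $H=\lambda$ misses the vertical edges and crosses the top edge transversally. It has the following form.

- For $\lambda<0$ it is one arc in the region $X>1$, $Y>1$. This arc persists for all $\lambda<1$.
- At $\lambda=0$ the isolated point $(0,0)$ is added.
- For $0<\lambda<1$ that point becomes the arc $Y=(\lambda-X^2)/(2-2X)$, $|X|\le\sqrt\lambda$. Its two copies form the oval.
- At $\lambda=1$ the level consists of two lines crossing at $(1,1)$.
- For $\lambda>1$ it consists of two arcs joining $(\pm\sqrt\lambda,0)$ to the top edge.

By nondegeneracy and transversality, this picture persists under the $O(\varepsilon^2)$ perturbation of $H$ in (12). The two critical values move by $O(\varepsilon^2)$, which gives (13). Both contact points lie on the oval, and by Section 3.2 there are no others. This proves items 2–5, apart from stability.

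**Stability.** The reduction exhibits the 1:2 solutions as a regular surface with coordinates $(X,Y)$. A solution has the multiplier 1 exactly when the projection of this surface to $(\Omega,\zeta)$ is singular. By (12), the Jacobian of the projection is a nonzero multiple of

$$1-X+j(X-Y)+O(\varepsilon^2).$$

In the limit $\varepsilon\to0$, the half-ovals fill the triangle with vertices $(-1,0)$, $(1,0)$, $(1,1)$. The leading expression takes the values $2-j>0$, $j>0$ and $0$ at these vertices.

The exact Jacobian vanishes at the exact saddle, and its gradient there is close to the limiting gradient. It is therefore positive on the rest of the perturbed triangle. So the 1:2 solutions on the ovals are nondegenerate, and $\Omega$ is monotone along each half-oval. By connectedness they all have the same index $i_1=\pm1$ as fixed points of $\Phi^2$.

Near $P$ there is a unique $T$-periodic solution. For $\varepsilon=0$ and small $\zeta>0$, its multipliers are the squares of a complex conjugate pair inside the unit circle. Its index for $\Phi^2$ is thus $+1$. The index stays $+1$ for $\zeta>\zeta_c$, where there are no contact points. Hence the isolated fixed point in item 2 has index $+1$.

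Just below $\zeta_c$, between the two contact frequencies, this point splits into three nondegenerate fixed points. So $i_0+2i_1=1$ with $i_0=\pm1$, which forces $i_1=1$. The multipliers of $\Phi^2$ are close to 1 and their product is less than 1. Index $+1$ then places both inside the unit circle. ∎

### 4.2 Comparison with published data

The example in [4] has $\gamma=0.3$, $F_0=0.074802$ and $F=2.465955$. Thus $\varepsilon=0.03033$ and $(\gamma F^2)^{1/6}=1.1054$. The last column below uses the leading terms of Theorem 2, with the central values $C_1\approx2.83$ and $C_2\approx50$ from the Appendix.

| | Integration of (1) in [4] | Approximate curve in [4] | Theorem 2 |
|---|---|---|---|
| $\zeta_c$ | 0.094185 | 0.09 | 0.0949 |
| $\zeta_m$ | 0.09014 | 0.086504 | 0.0905 |
| $\Omega$ at first contact | 1.57 | 1.5 | 1.566 |

The discrepancy falls from about 4% to below 1%. We have not estimated $\varepsilon_0$, so this comparison is a consistency check only.

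## 5 On the first contact for strong asymmetry

Take now $\gamma=F_0=1$, so that $F=1/\varepsilon$.

**Theorem 3.** *There is $c_1>0$ such that the following holds for all sufficiently small $F>0$. The largest damping at which a contact point exists is*

$$\zeta_c=\frac{F}{6\sqrt3}+O(F^2),$$

*and $\zeta_b\ge(1+c_1)\zeta_c$, so the resonance is again born detached. At $\zeta=\zeta_c$ there is a single contact point. It is a transversal self-intersection with $B=0$, and so is not an isolated point.*

*Proof.* By Section 2.3, all contact points are close to $y=1$, $\Omega=2\sqrt3$, $\zeta=0$. Put $\omega=\Omega/2$, $s=\omega t$ and $y=p+Bw$, where $w$ has first harmonic $\cos(s+\psi)$. Then

$$\omega^2p''+2\zeta\omega p'+p^3+3B^2pw^2=1+F\cos2s,$$

$$\omega^2w''+2\zeta\omega w'+(3p^2+B^2w^2)w=0 .$$

At $B=F=0$ the linearization in $p$, the higher harmonics of $w$, $\omega$ and $\zeta$ is invertible. These quantities are therefore analytic in $(B^2,\psi,F)$. At $B=0$ we find

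$$p=1-\tfrac19F\cos2s+O(F^2),\qquad \omega^2=3-\tfrac13F\cos2\psi+O(F^2). \tag{14}$$

At $F=0$ we have $\zeta=0$, and $y=1+\sum_{l\ge0}y_l\cos l(s+\psi)$ is a free oscillation with $y_1=B$. Comparing harmonics gives, to leading order,

$$y_0=-\tfrac12B^2,\qquad y_2=\tfrac16B^2,\qquad y_3=\tfrac1{32}B^3,\qquad \omega^2=3-\tfrac74B^2 .$$

The second harmonic satisfies

$$(4\omega^2-3)y_2=\tfrac32B^2+6y_0y_2+3By_3+\tfrac32B^2(y_0+y_2)+O(B^6).$$

Hence $y_2=\frac16B^2\big(1+\frac{25}{144}B^2+O(B^4)\big)$.

The exact energy balance is $2\zeta\omega\langle y'^2\rangle=F\langle y'\cos2s\rangle$; to first order it is the Melnikov condition [8, 9]. It shows that the analytic function $\zeta/F$ equals, at $F=0$,

$$-\frac{y_2\sin2\psi}{\omega\sum_l l^2y_l^2}=-\frac{\sin2\psi}{6\sqrt3}\Big(1+\frac{17}{48}B^2+O(B^4)\Big).$$

So for small $F$ the restriction of $\zeta$ to $B=0$ has one nondegenerate maximum modulo $\pi$, at $\psi_c=-\pi/4+O(F)$. Its value is $\zeta_c$. Taking a small fixed $B$ gives $\zeta_b\ge(1+c_1)\zeta_c$.

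Since $\partial\zeta/\partial(B^2)>0$ at the maximum, the level $\zeta=\zeta_c$ is locally

$$B^2=C(\psi-\psi_c)^2\,[1+O(\psi-\psi_c)],\qquad C>0 .$$

By (14), $\partial\Omega/\partial\psi\neq0$ at $\psi_c$. The level is therefore a pair of arcs crossing transversally in the $(\Omega,B)$ plane. ∎

## 6 Summary and main findings

We have replaced the approximate amplitude-frequency curve of [4] by the exact solution set of Eq. (1). The findings are as follows.

1. For all parameters, the 1:2 resonance is a finite union of closed curves and points, with a uniformly bounded number of metamorphoses.
2. For every sufficiently small $F_0/F$, the five-stage sequence of [4] holds for Eq. (1) itself, and the oval is stable. In units of $(\gamma F^2)^{1/6}$, birth occurs at damping of order 1 and contact at damping of order $F_0/F$. Merging follows after a further decrease of order $(F_0/F)^3$.
3. The sequence is not universal. For large $F_0/F$, the detached resonance reaches the primary one directly, through a self-intersection at $B=0$.

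Intermediate values of $F_0/F$ are covered only by Theorem 1. We have not proved that the resonance is born at a single pair of points, or that there is only one pair of detached loops. The period-doubling cascades observed in [4] are not treated here.

## Appendix A. Computational details

We bound the distance from explicit trigonometric polynomials to the exact functions by their residuals, in the spirit of Urabe [15].

Write $s_l=\sin ls$ and $c_l=\cos ls$. Let $\|f\|$ be the sum of the moduli of the complex Fourier coefficients $\hat f_l$. For a sine or cosine series, this is the sum of the absolute values of its coefficients. The notation $f=\tilde f\pm r$ means $\|f-\tilde f\|\le r$. We use

$$\|fv\|\le\|f\|\,\|v\|,\qquad |\langle fv\rangle|\le\|f\|\max_l|\hat v_l| .$$

Let $I$ delete the harmonics 0, 1, 2 and divide each remaining harmonic $l$ by $l^2$.

**The symmetric solution.** Let $1.960\le A\le1.961$. Consider the map $r\mapsto\frac16I(As_2+r)^3$ on sine series with harmonics $6,10,14,\dots$

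On the ball $r=-0.009s_6\pm10^{-4}$, its Lipschitz constant is below $1.971^2/72<0.054$. The centre is sent to

$$-\Big(\frac{A^3}{864}+\frac{0.009A^2}{144}\Big)s_6+\frac{0.009A^2}{800}s_{10}\pm10^{-6},$$

so it moves by less than $9\cdot10^{-5}$. Hence the ball contains a fixed point, depending continuously on $A$.

The function $P=As_2+r$ solves (2) with $\delta=h=\vartheta=0$ and

$$g=4A-\tfrac13\langle P^3s_2\rangle=6.896\pm0.002 .$$

Throughout the interval of $A$,

$$P=1.9605s_2-0.009s_6\pm0.0007,\qquad V_*=0.9609-0.9697c_4+0.0088c_8\pm0.0014 .$$

**The inverse.** Since $\|V_*\|<1.95$, the compression of $-\mathcal L$ to the harmonics $l\ge3$ has an inverse $R_0$. For $v$ containing only such harmonics, $z=R_0f-v$ satisfies $z=I(V_*z)+I(\mathcal Lv+f)$. Therefore

$$\|R_0f-v\|\le1.28\,\|I(\mathcal Lv+f)\|. \tag{A1}$$

The operator $\mathcal L$ preserves parity and the three classes $l$ odd, $l\equiv2$ and $l\equiv0\pmod4$. So $R=R_0$, except on cosine series with $l\equiv0\pmod4$. On that class, (A1) gives

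$$1+R_0V_*=1-0.0645c_4+0.0006c_8\pm0.0002,$$

$$\mathcal L(1+R_0V_*)=\langle V_*(1+R_0V_*)\rangle=0.9922\pm0.0016\ne0 .$$

Thus $R$ exists, and $b$ is the quotient of these two expressions. Since $\langle n\rangle=\langle n\mathcal Lb\rangle=-\kappa$, we also have

$$n=-\kappa+R_0(P\phi\chi-\kappa V_*). \tag{A2}$$

**The contact point.** Put $\phi=s_1+R_0(V_*s_1)$. Estimate (A1), with residual below $0.00041$, gives

$$\phi=s_1+0.0604s_3-0.0202s_5-0.0007s_7\pm0.0006 .$$

Then $\mathcal L\phi=S(A)s_1$, where

$$S(A)=\langle V_*\rangle-1+2\langle V_*(\phi-s_1)s_1\rangle=\tfrac14A^2-0.9609\pm0.0004 .$$

So $S(1.960)<0<S(1.961)$. At a zero $A_*$ of $S$, both $\phi$ and $\chi$ lie in the kernel of $\mathcal L$.

Because $V_*<4$, the zeros of $\phi$ are more than $\pi/2$ apart. There is thus exactly one in $[0,\pi)$. This proves existence in Lemma 2(a).

**The auxiliary functions.** Multiplication and (A1) give the following enclosures, each using only earlier ones.

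| Quantity | Approximation | Error |
|---|---|---|
| $a$ | $s_2-0.014s_6$ | 0.0003 |
| $b$ | $1.0079-0.0650c_4+0.0006c_8$ | 0.002 |
| $b'$ | $0.26s_4$ | 0.007 |
| $d$ | $0$ | 0.002 |
| $\phi\chi$ | $0.5616s_2-0.0227s_6$ | 0.0017 |
| $\phi^2$ | $0.5020-0.4408c_2-0.0806c_4+0.0177c_6+0.0019c_8$ | 0.0017 |
| $Pb$ | $2.0400s_2-0.0734s_6$ | 0.006 |
| $P\phi\chi$ | $0.5506-0.5753c_4+0.0248c_8$ | 0.004 |
| $P\phi^2$ | $1.0636s_2-0.4475s_4-0.0854s_6+0.0193s_8$ | 0.007 |
| $e$ | $-0.0149s_4-0.0012s_6$ | 0.001 |
| $\kappa$ | $0.5737$ | 0.0035 |
| $m$ | $0.4955$ | 0.0003 |
| $k$ | $1.158$ | 0.008 |
| $n$ | $-0.5737$ | 0.0065 |
| $n'$ | $0$ | 0.014 |
| $q$ | $1.008-0.065c_4$ | 0.006 |
| $Pq$ | $2.040s_2-0.073s_6$ | 0.012 |
| $\xi$ | $-0.156c_3$ | 0.008 |
| $\eta$ | $0.156s_3$ | 0.008 |
| $K$ | $-0.413s_2-0.156s_6$ | 0.08 |

Some entries need a comment.

- The residuals in (A1) are below $0.0002$ for $a$, below $0.0006$ for $e$, and below $0.006$ for $\xi$ and $\eta$.
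- For $d$, use $\|IP'\|\le0.0091/6$.
- For $b'$ and $n'$, integrate $b''=1-V_*b$ and $n''=-V_*(n+\kappa)-(P\phi\chi-\kappa V_*)$. Here (A2) gives $\|n+\kappa\|\le0.003$.
- For $m$, write $\phi=\sum\phi_ls_l$. Then $m=\frac12\sum(-1)^{(l-1)/2}l\phi_l^2$, and $|\phi_l|\le2.2/l^2$ controls the tail.
- The function $P\chi^2$ is $P\phi^2$ with the signs of $s_4,s_8,\dots$ reversed.

**The constants.** Taking means, we obtain

$$\sigma=0.5324\pm0.004,\qquad \alpha=0.0622\pm0.001,\qquad \beta=-0.240\pm0.008,$$

$$g_A=2.547\pm0.003,\qquad \tau_A=-0.205\pm0.042 .$$

In (9), the first term is $-0.0039\pm0.0005$ and the square bracket has norm below $2.7$. Hence $\nu=-0.004\pm0.004$.

The four terms of $\tau_\rho$ in (10) are

$$0\pm0.001,\qquad -0.002\pm0.001,\qquad -0.0336\pm0.0032,\qquad -0.1459\pm0.0031 .$$

Hence $\tau_\rho=-0.181\pm0.009$. It follows that

$$0.349<\ell_\rho<0.386,\qquad 0.03<\ell_A<0.19,$$

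$$0.157<-\frac{\alpha+\beta}{2\sigma}<0.177,\qquad -0.0045<\frac{\mu\nu}{2\kappa m}\le0 .$$

By (11),

$$0.34<\Lambda<0.42 .$$

Substitution into the definitions gives $1<j<1.3$ and the bounds on $\Omega_*$, $C_1$ and $C_2$ stated in Theorem 2.

## References

1. W. Szemplińska-Stupnicka, J. Bajkowski, The 1/2 subharmonic resonance and its transition to chaotic motion in a non-linear oscillator, *Int. J. Non-Linear Mech.* 21 (1986) 401–419.
2. I. Kovacic, M. J. Brennan, Forced harmonic vibration of an asymmetric Duffing oscillator, in *The Duffing Equation*, Wiley, 2011, 277–322.
3. J. Kyzioł, A. Okniński, Asymmetric Duffing oscillator: the birth and build-up of period doubling, arXiv:2312.00830.
4. J. Kyzioł, A. Okniński, Asymmetric Duffing oscillator: metamorphoses of 1:2 resonance and its interaction with the primary resonance, arXiv:2407.03423.
5. J. Kyzioł, A. Okniński, On the formation of the 1:2 resonance in oscillator dynamics, arXiv:2503.13394.
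6. A. Marchionne, P. Ditlevsen, S. Wieczorek, Synchronisation vs. resonance: Isolated resonances in damped nonlinear oscillators, *Physica D* 380–381 (2018) 8–16.
7. M. Volvert, G. Kerschen, Resonant phase lags of a Duffing oscillator, arXiv:2202.07556.
8. G. Gentile, M. V. Bartuccelli, J. H. B. Deane, Bifurcation curves of subharmonic solutions, arXiv:math/0604098.
9. M. Cenedese, G. Haller, How do conservative backbone curves perturb into forced responses? A Melnikov function analysis, arXiv:1908.00721.
10. D. Sullivan, Combinatorial invariants of analytic spaces, in *Lecture Notes in Math.* 192, Springer, 1971.
11. F. Nakajima, G. Seifert, The number of periodic solutions of 2-dimensional periodic systems, *J. Differential Equations* 49 (1983) 430–440.
12. L. van den Dries, C. Miller, Geometric categories and o-minimal structures, *Duke Math. J.* 84 (1996) 497–540.
13. J. W. Swift, K. Wiesenfeld, Suppression of period doubling in symmetric systems, *Phys. Rev. Lett.* 52 (1984) 705–708.
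14. M. Golubitsky, D. G. Schaeffer, *Singularities and Groups in Bifurcation Theory*, Vol. I, Springer, 1985.
15. M. Urabe, Galerkin's procedure for nonlinear periodic systems, *Arch. Rational Mech. Anal.* 20 (1965) 120–152.
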